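\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ht}{\operatorname{Ht}}
\newcommand{\NE}{\overline{\operatorname{NE}}}

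\begin{document}

\title[Divisorial contractions of a fixed threefold]{Divisorial contractions and log canonical models of a fixed threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Li proved that a minimal surface has finitely many log canonical models as the klt boundary varies, and used small contractions to show that this fails for threefolds. We prove that finiteness holds for every minimal threefold once small contractions are excluded. We also prove that a threefold of general type has only finitely many elementary divisorial contractions onto klt varieties. Both results rest on a structure theorem: on any $\Qq$-factorial projective threefold, all but finitely many elementary divisorial contractions come from negative curves on finitely many surfaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:introduction}

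All varieties are defined over $\Cc$ unless another field is specified.

For a normal projective variety $X$, let $\CC(X)$ be the set of isomorphism classes of log canonical models of klt pairs $(X,\De)$, where $\De$ is allowed to vary. This set was introduced by Li and Li \cite{LL26}, in search of a common extension of the Morrison-Kawamata cone conjecture \cite{Kaw97,Tot10} and the Severi-Maehara theorem. They proved that $\CC(X)$ is finite for every smooth minimal surface. They also constructed a smooth threefold with ample canonical divisor for which $\CC(X)$ is infinite. Each model in their example is obtained by one small contraction.

We show that their theorem for surfaces extends to threefolds when such steps are excluded. Call a contraction $Y\to Y'$ \emph{elementary} if $\rho(Y')=\rho(Y)-1$. Call a contraction \emph{flip-free} if it is a composition of elementary contractions, none of which is small. Define
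\[
\CC_{\mathrm{ff}}(X)=\{[Y]\mid X\to Y\text{ is flip-free and is the log canonical model of a klt pair }(X,\De)\}.
\]
On a smooth surface, every birational log canonical model is flip-free. By a minimal threefold we mean a $\Qq$-factorial terminal projective threefold with nef canonical divisor.

\begin{theorem}\label{thm:minimal}
Let $X$ be a minimal threefold. Then $\CC_{\mathrm{ff}}(X)$ is finite.
\end{theorem}

No bound is imposed on the boundaries or on the singularities of the targets. By \cite[Theorem~1.4]{LL26}, the statement becomes false if a single small contraction is allowed. It is also false without minimality; see Remark~\ref{rmk:sharp}.

For threefolds of general type, minimality is unnecessary and the contractions themselves are finite in number. From now on, divisorial contractions are always elementary.

\begin{theorem}\label{thm:general-type}
Let $X$ be a $\Qq$-factorial projective threefold with $K_X$ big. Then there are only finitely many divisorial contractions $X\to Y$ with $Y$ klt. Consequently, there are only finitely many sequences of divisorial contractions $X\to Y_1\to\dots\to Y_k$ in which every $Y_j$ is $\Qq$-factorial and klt.
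\end{theorem}

The exceptional divisors in Theorem~\ref{thm:general-type} are uniruled, so for smooth $X$ their finiteness is predicted by the geometric Lang conjecture. For surfaces, the corresponding statement is deduced in \cite{LL26} from the theorem of Lu and Miyaoka on smooth rational curves \cite{LM95}. In higher dimensions, Lu and Miyaoka bound smooth Fano, abelian and Calabi-Yau divisors \cite{LM97}. Our divisors may be singular, and may be ruled over curves of any genus. Tsai \cite{Tsa97} proved finiteness for birational morphisms onto smooth threefolds. For klt targets, the new difficulty is that the canonical degree of the contracted curves has no a priori bound.

We obtain such a bound from a description of divisorial contractions on arbitrary threefolds. An evident way to produce infinitely many of them is to multiply a surface with infinitely many contractible curves by a curve. The next theorem says that they always come from surfaces.

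\begin{theorem}\label{thm:structure}
Let $X$ be a $\Qq$-factorial projective threefold. There are finitely many diagrams
\[
X\xleftarrow{\ \mu\ }X'\xrightarrow{\ \pi\ }S,
\]
with $\mu$ birational, $S$ a smooth projective surface and $\pi$ an equidimensional contraction, which have the following property. For all but finitely many divisorial contractions of $X$, the exceptional divisor equals $\mu_*\pi^*C$ for one of these diagrams and a curve $C\subset S$ with $C^2<0$, and the strict transform of a general contracted curve dominates $C$.
\end{theorem}

\begin{theorem}\label{thm:negativity}
Let $X$ be a $\Qq$-factorial projective threefold. There is a constant $b(X)$ with the following property. Let $f\colon X\to Y$ be a divisorial contraction with $Y$ klt which maps its exceptional divisor $E$ onto a curve, and let $\ell$ be a component of a general fiber of $E\to f(E)$. Then
\[
K_X\cdot\ell<-E\cdot\ell\leq b(X).
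\]
\end{theorem}

In contrast, the curves contracted in \cite[Theorem~1.4]{LL26} have unbounded canonical degree.

The closest predecessor of Theorem~\ref{thm:structure} is due to Lesieutre \cite{Les18}. He constructs a fibration over a surface when $X$ is smooth and the exceptional divisor of a $K_X$-negative contraction is not periodic under an automorphism of positive entropy. As in his work, our fibers arise from intersections of exceptional divisors. Theorem~\ref{thm:structure} needs no automorphism, no smoothness and no condition on $K_X$. In place of dynamics we use the cubic intersection form. The fact that exceptional divisors lie on its Hessian, and the use of Diophantine theorems to study them, appear in the work of Cascini and Tasin \cite{CT18}; see also Wilson \cite{Wil20}. For Calabi-Yau threefolds, Theorem~\ref{thm:minimal} is predicted by the cone conjecture. Earlier finiteness results in that case are in \cite{Sze99}, and examples with infinitely many divisorial contractions are in \cite{Ueh03}.

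In higher dimensions we have only a partial result.

\begin{theorem}\label{thm:higher}
A $\Qq$-factorial projective variety $X$ of dimension $n$ has only finitely many divisorial contractions which map the exceptional divisor onto a subvariety of dimension at most $n-3$.
\end{theorem}

This reduces the following question to centers of codimension two.

\begin{question}\label{que:higher}
Does Theorem~\ref{thm:general-type} hold in every dimension?
\end{question}

We do not settle Question~\ref{que:higher}, nor the question on smooth log canonical models in \cite[Question~1.5]{LL26}, which allows flips.

The paper is organized as follows. Section~\ref{sec:preliminaries} fixes notation and states the results we quote. Section~\ref{sec:structure} studies infinite families of divisorial contractions and proves Theorems~\ref{thm:structure} and~\ref{thm:negativity}. Section~\ref{sec:finiteness} proves Theorem~\ref{thm:general-type}, and then proves Theorem~\ref{thm:minimal} according to the Kodaira dimension. Section~\ref{sec:higher} proves Theorem~\ref{thm:higher}.

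\section{Preliminaries}\label{sec:preliminaries}

We follow \cite{KM98} for singularities of pairs. A contraction is a surjective morphism with connected fibers between normal projective varieties. Two contractions are identified if they differ by an isomorphism of the targets. By the rigidity lemma, a contraction is determined by the curves it contracts.

As in \cite{LL26}, the log canonical model of $(X,\De)$ is the ample model of $K_X+\De$ in the sense of \cite[Definition~3.6.5]{BCHM10}, and it need not be birational to $X$. If it is a morphism $g\colon X\to Y$, then
\begin{equation}\label{eq:ample-model}
K_X+\De\sim_{\Rr}g^*H+G,
\end{equation}
where $H$ is ample and $G\geq0$ is contained in every member of $|K_X+\De|_{\Rr}$.

We regard elements of $N_1(X)$ as linear forms on $N^1(X)$. Let $f\colon X\to Y$ be elementary and let $\ell$ be a contracted curve. Then $f^*N^1(Y)=\ell^\perp$, and $\Rr_{\geq0}\ell$ is an extremal ray of $\NE(X)$ which determines $f$. We will often use that \emph{a two-dimensional subspace of $N_1(X)$ contains at most two extremal rays}. We call $f$ \emph{divisorial} if it is birational and contracts a prime divisor $E$. If $X$ is $\Qq$-factorial, the negativity lemma then gives $E\cdot\ell<0$, so $E$ is the whole exceptional locus.

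On a $\Qq$-factorial projective variety, the classes of Weil divisors form a lattice in $N^1(X)$. Their intersection numbers therefore have bounded denominators. If $A$ is ample, the form $x\cdot y\cdot A^{\dim X-2}$ on $N^1(X)$ has signature $(1,\rho(X)-1)$ by the Hodge index theorem.

An \emph{equidimensional model} of a threefold $X$ is a diagram $X\xleftarrow{\mu}X'\xrightarrow{\pi}S$ of contractions as in Theorem~\ref{thm:structure}. By flattening, every subfield of transcendence degree two which is algebraically closed in $\Cc(X)$ is the field $\Cc(S)$ of such a model. For all but finitely many curves $C\subset S$, the divisor $\pi^*C$ is prime and is not $\mu$-exceptional.

We use the following case of weak bounded negativity. A rational curve is allowed to be singular.

\begin{theorem}[\cite{Hao19}]\label{thm:hao}
For every smooth projective surface $S$ there is $b(S)\geq0$ such that $C^2\geq-b(S)$ for every rational curve $C\subset S$.
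\end{theorem}

Write $\Ht$ for the multiplicative height on $\Pp^m(\Qq)$ and $\dist$ for the Fubini-Study distance on $\Pp^m(\Cc)$.

\begin{theorem}[{Roth, Siegel; see \cite[Theorems~IX.1.4 and IX.3.1]{Sil09}}]\label{thm:diophantine}
Let $c,\ep>0$.
\begin{enumerate}
\item For $Q\in\Pp^1(\overline\Qq)$, only finitely many $P\in\Pp^1(\Qq)$ satisfy $\dist(P,Q)\leq c\Ht(P)^{-2-\ep}$.
\item For a smooth cubic $Z\subset\Pp^2_{\Qq}$ and $Q\in Z(\overline\Qq)$, only finitely many $P\in Z(\Qq)$ satisfy $\dist(P,Q)\leq c\Ht(P)^{-\ep}$.
\end{enumerate}
\end{theorem}

Finally, we use log abundance for threefolds \cite{KMM94} and three known cases of the cone conjecture.

\begin{theorem}\label{thm:cone}
\leavevmode
\begin{enumerate}
\item \cite[Theorem~2.1 and Remark~2.2]{Kaw97} Let $Z$ be a smooth projective variety of dimension at most two over a field of characteristic zero, with $K_Z\equiv0$. There are finitely many effective divisors on $Z$ such that every ample class is carried by $\Aut(Z)$ into the cone spanned by their classes.
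\item \cite[Theorem~3.6]{Kaw97} Let $X\to S$ be a contraction from a $\Qq$-factorial terminal threefold onto a surface, with $K_X\equiv0/S$. Then $X$ has finitely many minimal models over $S$ up to isomorphism, and each has finitely many contractions over $S$ up to automorphisms.
\item \cite[Theorem~4.1]{Tot10} Let $(S,B)$ be a projective klt surface pair with $K_S+B\equiv0$. Then $\Aut(S,B)$ has finitely many orbits on the set of contractions of $S$.
\end{enumerate}
\end{theorem}

\section{Threefolds with infinitely many divisorial contractions}\label{sec:structure}

In this section $X$ is a $\Qq$-factorial projective threefold and $A$ is a fixed ample divisor on $X$. We fix norms on $N^1(X)$ and $N_1(X)$.

\subsection{Exceptional divisors and the cubic form}

\begin{lemma}\label{lem:points}
Only finitely many divisorial contractions of $X$ map the exceptional divisor to a point.
\end{lemma}

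\begin{proof}
If two such divisors meet, their intersection contains a curve, because $X$ is $\Qq$-factorial. This curve is contracted by both morphisms, so the morphisms coincide. Hence the exceptional divisors are pairwise disjoint. Each is negative on a curve which it contains, so their classes are linearly independent.
\end{proof}

Now let $f\colon X\to Y$ be a divisorial contraction such that $f(E)$ is a curve. Let $\ell$ be an irreducible component of a general fiber of $E\to f(E)$.

\begin{lemma}\label{lem:polar}
There is a unique class $\sigma\in N_1(X)$ such that
\begin{equation}\label{eq:polar}
E\cdot x=\ell(x)\,\sigma+\sigma(x)\,\ell\quad\text{in }N_1(X),\qquad\text{for all }x\in N^1(X).
\end{equation}
Moreover:
\begin{enumerate}
\item $\sigma(A)>0$, and $\Pi=\Rr\ell+\Rr\sigma$ is a plane containing the class of every curve in $E$;
\item $0<-E\cdot\ell\leq K_X\cdot\ell+2$;
\item if $Y$ is klt, then $(K_X+E)\cdot\ell<0$ and $\ell$ is rational.
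\end{enumerate}
\end{lemma}

\begin{proof}
Let $E^\nu$ be the normalization of $E$, and let $E^\nu\to B$ be the Stein factorization of $E^\nu\to f(E)$. Then $\ell$ is the birational image of a general fiber $\tilde\ell$ of $E^\nu\to B$. For $M\in N^1(Y)$ we have
\[
E\cdot f^*M=\deg(M|_B)\,\ell.
\]
Thus the symmetric form $E\cdot x\cdot y$ vanishes on $\ell^\perp\times\ell^\perp$. This gives \eqref{eq:polar} for a unique $\sigma$, and $\sigma(f^*M)=\deg(M|_B)$. In particular, $\sigma$ and $\ell$ are linearly independent. The space $\Pi^\perp$ consists of the classes $f^*M$ with $\deg(M|_B)=0$, and these vanish on all curves in $E$. Also $2\ell(A)\sigma(A)=E\cdot A^2>0$. This proves (1).

By adjunction, $(K_X+E)|_{E^\nu}$ is the sum of $K_{E^\nu}$ and an effective different. Hence
\[
(K_X+E)\cdot\ell\geq2g(\tilde\ell)-2\geq-2,
\]
which gives (2). If $Y$ is klt, then $K_X+E=f^*K_Y+aE$ with $a>0$. The left-hand side above is then negative, so $g(\tilde\ell)=0$.
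\end{proof}

By (1), each divisor $E$, and each plane $\Pi$, belongs to at most two contractions.

\begin{lemma}\label{lem:finite-rank}
The exceptional divisors of the divisorial contractions of $X$ span a finite-dimensional subspace of $\Cl(X)\otimes\Qq$.
\end{lemma}

\begin{proof}
Choose a finitely generated field $k\subset\Cc$ over which $X$, a resolution $\widetilde X\to X$, and divisors spanning $N^1(X)$ are defined. Then $\Aut(\Cc/k)$ acts trivially on $N^1(X)$. An exceptional divisor $E$ is covered by curves on which it is negative, so it is the only prime divisor in its numerical class. Therefore $E$ is defined over $k$. Its strict transform lies in $\Pic(\widetilde X_k)$, which is finitely generated by the Mordell-Weil-N\'eron theorem and the theorem of the base \cite[Chapter~6]{Lan83}.
\end{proof}

Consider an infinite set $\{f_i\}_{i\in I}$ of divisorial contractions whose exceptional divisors map onto curves, with data $E_i,\ell_i,\sigma_i,\Pi_i$. We call it a \emph{uniform family} if:
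\begin{itemize}
\item[(a)] the planes $\Pi_i$, and hence the divisors $E_i$, are pairwise distinct;
\item[(b)] $E_i\cap E_j\neq\emptyset$ for all $i,j$;
\item[(c)] all infinite subsets of $\{E_i\}$ span the same subspace $V\subset\Cl(X)\otimes\Qq$.
\end{itemize}
Condition (a) gives
\begin{equation}\label{eq:signs}
E_i\cdot\ell_i<0\leq E_j\cdot\ell_i\qquad(j\neq i).
\end{equation}
Let $W\subset N^1(X)$ be the real span of the classes of the $E_i$. It is defined over $\Qq$.

\begin{lemma}\label{lem:uniform}
Every infinite set of divisorial contractions of $X$ contains a uniform family. For a uniform family, the following hold.
\begin{enumerate}
\item There are nonzero effective combinations $D_1\sim_{\Qq}D_2$ of the $E_i$ with no common component.
\item $\dim W\geq3$.
\item If $u\in W$ and $u\cdot w=0$ in $N_1(X)$ for all $w\in W$, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:points} and~\ref{lem:polar}, we can pass to an infinite subset satisfying (a). Pairwise disjoint $E_i$ are linearly independent in $N^1(X)$, so Ramsey's theorem gives an infinite subset satisfying (b). By Lemma~\ref{lem:finite-rank}, we may then take an infinite subset whose span in $\Cl(X)\otimes\Qq$ has the least possible dimension. It satisfies (c).

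Any nontrivial linear relation among the $E_i$ in $V$ gives (1). If $\dim W\leq2$, then among any three of the classes $E_i$ one is a non-negative combination of the other two. This contradicts \eqref{eq:signs}, and proves (2). By (b), we have $D_1^2\cdot A=D_1\cdot D_2\cdot A>0$. A class $u$ as in (3) satisfies $u\cdot D_1\cdot A=u^2\cdot A=0$, so it vanishes by the Hodge index theorem.
\end{proof}

\subsection{Rational points on the Hessian}

The next proposition is the main step.

\begin{proposition}\label{prop:line}
The planes $\Pi_i$ of a uniform family contain a common line.
\end{proposition}

\begin{proof}
Suppose that they do not.

\medskip
\noindent\textit{Step 1: reduction to a plane cubic.}

For $i\neq j$, the class $E_i\cdot E_j$ is nonzero by (b), and it lies in $\Pi_i\cap\Pi_j$ by \eqref{eq:polar}. Planes which meet pairwise in lines, but have no common line, lie in a three-dimensional space. Let $\Lambda\subset N_1(X)$ be this space.

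By \eqref{eq:polar}, every $u\in\Lambda^\perp$ satisfies $u\cdot W=0$. Hence $W\cap\Lambda^\perp=0$ by Lemma~\ref{lem:uniform}(3). Since $\dim W\geq3$, we get $\dim W=3$ and $\Lambda\simeq W^*$.

Consider the ternary cubic form $\Phi(w)=w^3$ on $W$. It is defined over $\Qq$. By \eqref{eq:polar}, its derivative in the direction $E_i$ is
\begin{equation}\label{eq:factor}
\partial_{E_i}\Phi=6\,\ell_i\sigma_i.
\end{equation}
This quadratic form is degenerate, so the Hessian of $\Phi$ vanishes at the rational points $[E_i]\in\Pp(W)$. These points are distinct by \eqref{eq:signs}. By (c), no line contains infinitely many of them.

The curve $\Phi=0$ is not a cone. Otherwise $\partial_u\Phi=0$ for some real $u\neq0$. For every $w\in W$, the class $u\cdot w\in\Lambda$ would then vanish on $W$, and so be zero. This contradicts Lemma~\ref{lem:uniform}(3).

\medskip
\noindent\textit{Step 2: an approximation inequality.}

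Put
\[
\theta_i=\frac{|E_i\cdot\ell_i|}{\|E_i\|\,\|\ell_i\|}.
\]
This number depends only on the points $[E_i]\in\Pp(W)$ and $[\ell_i]\in\Pp(W^*)$. Since $\|\ell_i\|$ is bounded below, Lemma~\ref{lem:polar}(2) bounds $|E_i\cdot\ell_i|/\|\ell_i\|$. Since the $E_i$ lie in a lattice, $\Ht([E_i])/\|E_i\|$ is also bounded. Thus there is a constant $c$ with
\begin{equation}\label{eq:approximation}
0<\theta_i\leq c\Ht([E_i])^{-1}\qquad(i\in I).
\end{equation}

\medskip
\noindent\textit{Step 3: the cubic is not smooth.}

Suppose that $\Phi=0$ is smooth. By the Hesse normal form, its Hessian curve $Z$ is a smooth cubic or a triangle. By Step~1, it is smooth.

The pairs $([w],[\lambda])$, where $[w]\in Z$ and $\lambda$ is a linear factor of $\partial_w\Phi$, form a projective curve which is finite over $Z$. Let $Z'$ be the normalization of an irreducible component containing infinitely many of the pairs $([E_i],[\ell_i])$. It is defined over $\overline\Qq$.

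By \eqref{eq:approximation}, the section $\lambda(w)$ is not identically zero on $Z'$, and a sequence of our pairs converges to one of its zeros. This zero is an algebraic point. Let $Q\in Z(\overline\Qq)$ be its image and let $a\geq1$ be the order of vanishing there. In terms of a local parameter $s$ at this zero, $\theta_i$ is comparable to $|s|^a$, while $\dist([E_i],Q)=O(|s|)$. Hence
\[
\dist([E_i],Q)\leq c'\Ht([E_i])^{-1/a}
\]
for infinitely many $i$. This contradicts Theorem~\ref{thm:diophantine}(2).

\medskip
\noindent\textit{Step 4: the cubic is not singular.}

Suppose that $\Phi=0$ is singular. As it is not a cone, it has a double point. We choose coordinates over $\overline\Qq$.

If the double point is not a node, we can write $\Phi=zx^2+\psi(x,y)$. The Hessian is $-4x^2\psi_{yy}$, and $\psi_{yy}\neq0$ because $\Phi=0$ is not a cone. So the Hessian curve is a union of lines, contrary to Step~1.

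If the double point is a node, we can write
\[
\Phi=xyz+\alpha x^3+\beta y^3.
\]
Let $E_i=(x_i,y_i,z_i)$. After discarding finitely many $i$, we have $x_iy_i\neq0$. The polynomial
\[
\partial_{E_i}\Phi=z(y_ix+x_iy)+3\alpha x_ix^2+z_ixy+3\beta y_iy^2
\]
is reducible by \eqref{eq:factor}, and has degree one in $z$. Therefore
\[
\partial_{E_i}\Phi=(y_ix+x_iy)\Bigl(z+\frac{3\alpha x_i}{y_i}x+\frac{3\beta y_i}{x_i}y\Bigr),
\qquad
x_iy_iz_i=3(\alpha x_i^3+\beta y_i^3).
\]
A plane in $N_1(X)$ contains at most two of the $\ell_i$. Hence $\ell_i$ is proportional to the second factor for almost all $i$. For the same reason, $\alpha\beta\neq0$. Thus the pairs $([E_i],[\ell_i])$ lie on the curve parametrized by
\[
w=\bigl(p^2q,\ pq^2,\ 3(\alpha p^3+\beta q^3)\bigr),
\qquad
\lambda=3\alpha p^2x+3\beta q^2y+pq\,z.
\]
Neither parametrization has a base point, and
\[
\lambda(w)=6pq(\alpha p^3+\beta q^3)
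\]
has five simple zeros.

The nodal cubic $xyz=3(\alpha x^3+\beta y^3)$ contains infinitely many rational points of $\Pp(W)$. So it is defined over $\Qq$, and its normalization is $\Pp^1_{\Qq}$. For almost all $i$, the point $[E_i]$ corresponds to a point $t_i\in\Pp^1(\Qq)$, and $\Ht([E_i])$ is comparable to $\Ht(t_i)^3$. The parameter $(p:q)$ differs from the rational one by a M\"obius transformation over $\overline\Qq$. Since the zeros of $\lambda(w)$ are simple, $\theta_i$ is comparable to the distance from $t_i$ to a fixed set of five algebraic points. By \eqref{eq:approximation}, this distance is $O(\Ht(t_i)^{-3})$. This contradicts Theorem~\ref{thm:diophantine}(1).
\end{proof}

\subsection{The fibration over a surface}

Fix a uniform family. Let $\tau$ span the common line of the planes $\Pi_i$, with the sign chosen so that $E_i\cdot E_j\in\Rr_{>0}\tau$ for $i\neq j$.

\begin{lemma}\label{lem:nef}
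For all $i$, we have $E_i\cdot\tau=0$ and $\sigma_i\in\Rr_{>0}\tau$. Moreover, there is an effective combination $D$ of the $E_i$ such that:
\begin{enumerate}
\item $D^2\in\Rr_{>0}\tau$, $D^3=0$, and $D\cdot\ell_i>0$ for all $i$;
\item for every $v\in V$ and every sufficiently small rational $\ep>0$, the divisor $D+\ep v$ is nef and $\Qq$-linearly equivalent to an effective divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
By (c), each $E_i$ is a combination of the other $E_j$. Hence $W\cdot W\subset\Rr\tau$. Suppose that $\tau(w_0)\neq0$ for some $w_0\in W$, and choose $0\neq u\in W\cap\tau^\perp$. For $w\in W$, the class $u\cdot w$ is a multiple of $\tau$ whose value on $w_0$ is $u\cdot(w\cdot w_0)=0$. Thus $u\cdot W=0$, contrary to Lemma~\ref{lem:uniform}(3). Therefore $\tau|_W=0$.

It follows that $0=E_i^3=2\ell_i(E_i)\sigma_i(E_i)$. So $\sigma_i(E_i)=0$ and $E_i^2=\ell_i(E_i)\sigma_i$. This shows that $\sigma_i$ is a multiple of $\tau$, and the multiple is positive since $\sigma_i(A)>0$. Formula \eqref{eq:polar} becomes
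\begin{equation}\label{eq:product}
E_i\cdot w=\ell_i(w)\,\sigma_i\qquad(w\in W).
\end{equation}
In particular, $E_j\cdot\ell_i>0$ for $j\neq i$.

Let $\Gamma\subset E_i$ be an irreducible curve, and write its class as $a\ell_i+a'\tau$. We claim that $a\geq0$. Take $j\neq i$. If $\Gamma\subset E_j$, then its class lies in $\Pi_i\cap\Pi_j=\Rr\tau$, and $a=0$. Otherwise $0\leq E_j\cdot\Gamma=a\,E_j\cdot\ell_i$. This proves the claim. Consequently, an effective combination of divisors $E_j$, $j\in J$, is nef as soon as it is non-negative on $\ell_j$ for all $j\in J$.

Take $D_1\sim_{\Qq}D_2$ as in Lemma~\ref{lem:uniform}(1). Each $E_i$ is missing from $D_1$ or from $D_2$, so $D_1\cdot\ell_i>0$ for all $i$. Choose a finite set $J\subset I$ such that $\{E_j\}_{j\in J}$ spans $V$ and contains the components of $D_1$. For $m\gg0$, the divisor
\[
D=mD_1+\sum_{j\in J}E_j
\]
is positive on every $\ell_i$. Now (1) follows from \eqref{eq:product}. For (2), write $v$ as a combination of the $E_j$ with $j\in J$. For small $\ep$, the divisor $D+\ep v$ has positive coefficients and is positive on $\ell_j$ for $j\in J$.
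\end{proof}

Consider the rational functions on $X$ whose divisors are combinations of the $E_i$. Let $L$ be the algebraic closure in $\Cc(X)$ of the field which they generate.

\begin{proposition}\label{prop:fibration}
The field $L$ has transcendence degree two, and it depends only on the line $\Rr\tau$. Let $X\xleftarrow{\mu}X'\xrightarrow{\pi}S$ be any equidimensional model with $\Cc(S)=L$, and let $F$ be a general fiber of $\pi$. Then the strict transform of $E_i$ maps onto a curve $C_i\subset S$, the strict transform of $\ell_i$ dominates $C_i$, and
\begin{equation}\label{eq:compare}
C_i^2\,(\mu^*A\cdot F)\leq(E_i\cdot\ell_i)\,\sigma_i(A)<0.
\end{equation}
\end{proposition}

\begin{proof}
Let $D$ be as in Lemma~\ref{lem:nef}. If $P$ is the polar divisor of one of the generating functions, then $mD-P$ is $\Qq$-linearly equivalent to an effective divisor for $m\gg0$. Since $D$ is nef and $D^3=0$, it is not big. Hence $L$ has transcendence degree at most two.

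By (c), every $E_i$ occurs in the divisor of a generating function. If $L$ had transcendence degree one, every $E_i$ would be a component of a member of the pencil defined by $L$. Almost all of them would be whole members, and hence numerically equivalent. This contradicts \eqref{eq:signs}. So the transcendence degree is two.

Choose two algebraically independent generating functions, and let $P_1,P_2$ be their polar divisors on $S$. These are nef, and $P_1\cdot P_2>0$. For $m\gg0$, both classes $m\mu^*D-\pi^*P_k$ are effective. Therefore
\[
(P_1\cdot P_2)(\mu^*D\cdot F)=\mu^*D\cdot\pi^*P_1\cdot\pi^*P_2\leq m^2D^3=0.
\]
Let $H\subset S$ be a general very ample curve. The nef divisor $\mu^*D$ has degree zero on the general fiber of the surface $\pi^{-1}(H)\to H$, and hence on every component of every fiber. The same holds for $\mu^*E_i$, since $D\pm\ep E_i$ are nef. By Zariski's lemma, $\mu^*E_i$ restricts on this surface to a rational combination of whole fibers. As $\pi$ is equidimensional, it follows that
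\[
\mu^*E_i=\pi^*G_i
\]
for an effective $\Qq$-divisor $G_i$ on $S$.

Write $G_i=c_iC_i+R_i$, where $C_i$ is the image of the strict transform of $E_i$ and $R_i$ does not contain $C_i$. Then $0<c_i\leq1$, and $\pi^*R_i$ is $\mu$-exceptional. Since $E_i\cdot\ell_i\neq0$, the strict transform of $\ell_i$ is not contracted by $\pi$. The projection formula gives
\[
(G_i\cdot R_i)(\mu^*A\cdot F)=E_i\cdot A\cdot\mu_*\pi^*R_i=0.
\]
Hence $G_i^2=c_i\,G_i\cdot C_i\geq c_i^2C_i^2$. On the other hand, by \eqref{eq:product},
\[
G_i^2\,(\mu^*A\cdot F)=E_i^2\cdot A=(E_i\cdot\ell_i)\,\sigma_i(A)<0.
\]
Thus $C_i^2\leq G_i^2<0$, which proves \eqref{eq:compare}.

Finally, $E_i^2=G_i^2\,\mu_*F$ shows that $\mu_*F\in\Rr\tau$. The divisors of any other uniform family with the same line $\Rr\tau$ have degree zero on the curves $\mu(F)$. Its generating functions are therefore constant along the general fibers of $\pi$, so its field is contained in $L$. By symmetry, the two fields are equal.
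\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemmas~\ref{lem:uniform} and~\ref{lem:nef}, every infinite set of divisorial contractions has an infinite subset on which the line $\Rr\sigma$ is constant. Hence only finitely many lines $\Rr\sigma$ occur. For each line arising from a uniform family, choose one equidimensional model of the corresponding field $L$.

By Proposition~\ref{prop:fibration}, almost all members of any uniform family satisfy the conclusion of the theorem for one of these models. So the set of contractions which do not satisfy it contains no uniform family. It is finite by Lemma~\ref{lem:uniform}.
\end{proof}

The group $\Aut(X)$ permutes the finitely many fields $L$ in this proof. We obtain the following extension of Lesieutre's fibration result.

\begin{corollary}
If a $\Qq$-factorial projective threefold $X$ has infinitely many divisorial contractions, then a subgroup of finite index in $\Aut(X)$ preserves a rational fibration of $X$ over a surface.
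\end{corollary}

\subsection{Bounded negativity}

To use \eqref{eq:compare}, we must bound $\sigma_i(A)$ from below. This needs an argument, because $\sigma_i$ is only a rational class.

\begin{lemma}\label{lem:sigma}
For a uniform family whose targets are klt, we have $\inf_i\sigma_i(A)>0$.
\end{lemma}

\begin{proof}
Write $\sigma_i=s_i\tau$ and $e_i=(K_X+E_i)\cdot\ell_i$. By Lemma~\ref{lem:polar}, we have $-2\leq e_i<0$. Since $\tau(E_i)=0$, formula \eqref{eq:polar} gives
\[
E_i\cdot(K_X+E_i)=e_is_i\,\tau+s_i\tau(K_X)\,\ell_i.
\]
If $\tau(K_X)=0$, then $A\cdot E_i\cdot(K_X+E_i)=e_is_i\tau(A)$. If $\tau(K_X)\neq0$, then $E_i\cdot(K_X+E_i)^2=2e_is_i\tau(K_X)$. In either case we have a nonzero intersection number of Weil divisors, and such numbers are bounded away from zero. As $|e_i|\leq2$, so are the $s_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negativity}]
The first inequality is Lemma~\ref{lem:polar}(3). If there is no upper bound, Lemma~\ref{lem:uniform} gives a uniform family with klt targets and $E_i\cdot\ell_i\to-\infty$. The curves $\ell_i$ are rational, so the curves $C_i$ of Proposition~\ref{prop:fibration} are rational. By Theorem~\ref{thm:hao} and \eqref{eq:compare},
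\[
-E_i\cdot\ell_i\leq\frac{b(S)\,(\mu^*A\cdot F)}{\sigma_i(A)}.
\]
The right-hand side is bounded by Lemma~\ref{lem:sigma}. This is a contradiction.
\end{proof}

\section{Threefolds with finitely many flip-free log canonical models}\label{sec:finiteness}

\subsection{Threefolds of general type}

\begin{proof}[Proof of Theorem~\ref{thm:general-type}]
Write $K_X\sim_{\Qq}A+G$ with $A$ ample and $G\geq0$. By Lemmas~\ref{lem:points} and~\ref{lem:polar}, only finitely many divisorial contractions have an exceptional divisor which maps to a point or lies in $\Supp G$. For any other divisorial contraction with klt target, Theorem~\ref{thm:negativity} gives
\[
A\cdot\ell\leq K_X\cdot\ell\leq b(X).
\]
Curves of bounded degree have finitely many numerical classes, and the class of $\ell$ determines the contraction. This proves the first assertion. The canonical divisor of each target is again big, so the second assertion follows by induction on $\rho(X)$.
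\end{proof}

\subsection{Contractions of curves of bounded degree}

In smaller Kodaira dimension, a bound on the canonical degree gives finiteness only up to automorphisms. The use of translations and of the geography of models in the next lemma follows the approach to the relative cone conjecture in \cite{Kaw97,LZ22,Li23}; see also \cite{LZ26}. We include the proof because we need to control classes modulo $h^*N^1(T)$, which is finer than numerical equivalence over $T$.

In this subsection, $X$ is a $\Qq$-factorial terminal projective threefold, and $h\colon X\to T$ is a contraction with $K_X\sim_{\Qq}0/T$ and $\dim T\in\{1,2\}$.

\begin{lemma}\label{lem:reduction}
Let $(L_i)$ be a sequence of ample $\Qq$-divisors on $X$. After passing to a subsequence, there are nef Cartier divisors $A_1,\dots,A_r$ and automorphisms $\gamma_i\in\Aut(X/T)$ such that
\[
\gamma_i^*L_i\in\sum_{k=1}^r\Rr_{\geq0}A_k+h^*N^1(T)\qquad\text{for all }i.
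\]
\end{lemma}

\begin{proof}
Let $Z$ be the generic fiber of $h$. It is smooth over $K=\Cc(T)$. The group $\Aut(Z)=\Bir(X/T)$ acts on $X$ by isomorphisms in codimension one.

\medskip
\noindent\textit{Step 1: the generic fiber.}

Let $P_1,\dots,P_s$ be the divisors given by Theorem~\ref{thm:cone}(1). After applying an automorphism, an ample $\Qq$-divisor $L$ on $Z$ is numerically equivalent to some $P=\sum a_kP_k$ with $a_k\in\Qq_{\geq0}$.

The group $\mathcal A=\Aut^0_Z$ is an abelian variety. The map $\varphi_P(t)=t^*P-P$ depends only on the numerical class of $P$. For ample Cartier $P$ it is an isogeny $\mathcal A\to\Pic^0_Z$. This is classical for genus one curves, abelian surfaces and bielliptic surfaces, and both groups vanish for K3 and Enriques surfaces. Thus $L\sim_{\Qq}P+\varphi_P(u)$ for some $u\in\mathcal A(K)\otimes\Qq$.

By the Lang-N\'eron theorem \cite[Chapter~6]{Lan83}, the group $\mathcal A(K)$ is generated by a divisible subgroup and finitely many elements $t_1,\dots,t_m$. Pulling back $L$ by $t\in\mathcal A(K)$ replaces $u$ by $u+t$. So we may assume that $u=\sum c_jt_j$ with $0\leq c_j\leq1$. Then $u$ is a rational convex combination of the elements $t_J=\sum_{j\in J}t_j$, and $L$ is $\Qq$-linearly equivalent to the same combination of the divisors $t_J^*P$. Hence, up to $\Aut(Z)$, every ample $\Qq$-divisor on $Z$ is $\Qq$-linearly equivalent to a non-negative combination of the finitely many effective divisors $t_J^*P_k$.

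\medskip
\noindent\textit{Step 2: the total space.}

The base $T$ is a smooth curve or a klt surface \cite{Amb05}, so it is $\Qq$-factorial. Choose an effective Cartier divisor $\Sigma$ on $T$ outside which $T$ and $h$ are smooth. Every vertical $\Qq$-divisor is $\Qq$-linearly equivalent over $T$ to an effective divisor supported on $h^{-1}(\Sigma)$.

Let $\mathcal P$ be the cone of divisors spanned by the closures of the $t_J^*P_k$ and the components of $h^{-1}(\Sigma)$. By Step~1, there are $\phi_i\in\Bir(X/T)$ and $D_i\in\mathcal P$ with $\phi_i^*L_i\sim_{\Qq}D_i/T$.

By the geography of log models \cite[Theorem~3.4]{SC11}, the cone $\mathcal P$ is a finite union of relatively open rational polyhedral cones, on each of which the weak log canonical models of $(X/T,\ep D)$, $0<\ep\ll1$, do not depend on $D$. Pass to a subsequence such that all $D_i$ lie in one such cone $\mathcal P_0$. Since $\phi_1$ is a weak log canonical model for $D_1$, the divisor $\phi_{1*}D$ is nef over $T$ for every $D$ in the closure of $\mathcal P_0$. By log abundance, the push-forwards of the rational generators of this closure are semiample over $T$. After taking multiples and adding pull-backs of ample divisors on $T$, they become nef Cartier divisors $A_1,\dots,A_r$.

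Put $\gamma_i=\phi_i\circ\phi_1^{-1}$. Then $\gamma_i^*L_i\sim_{\Qq}\phi_{1*}D_i/T$ has the required form. It is semiample over $T$ and $L_i$ is ample, so $\gamma_i$ is a morphism. As $\gamma_i$ is small and $X$ is $\Qq$-factorial, it is an automorphism.
\end{proof}

\begin{proposition}\label{prop:bounded}
Fix an ample $\Qq$-divisor $H$ on $T$ and a constant $c$. Consider the contractions $g\colon X\to Y$ for which the subspace $N_1(X/Y)\subset N_1(X)$ is spanned by contracted curves $\Gamma$ with $h^*H\cdot\Gamma\leq c$. They form finitely many orbits under $\Aut(X/T)$.
\end{proposition}

\begin{proof}
Suppose that $g_i\colon X\to Y_i$, $i\geq1$, lie in distinct orbits. We may assume that the spaces $N_1(X/Y_i)$ have the same dimension $s$. Choose bases $\Gamma_{i1},\dots,\Gamma_{is}$ consisting of curves as in the statement. Let $M_i$ be the pull-back of an ample Cartier divisor on $Y_i$. Let $L_i$ be the sum of $M_i$ and an ample $\Qq$-divisor so small that $L_i\cdot\Gamma_{ij}<1$ for all $j$.

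Apply Lemma~\ref{lem:reduction}, and transport $g_i$, $M_i$, $L_i$ and $\Gamma_{ij}$ by $\gamma_i$. We may then assume that
\[
L_i\in\sum_k\Rr_{\geq0}A_k+h^*N^1(T).
\]
The classes $h_*\Gamma_{ij}$ take finitely many values, and the numbers $A_k\cdot\Gamma_{ij}$ are non-negative integers. After passing to a subsequence, $h_*\Gamma_{ij}$ is independent of $i$ and $A_k\cdot\Gamma_{ij}$ is non-decreasing in $i$, for all $j$ and $k$. Then
\[
0\leq M_2\cdot\Gamma_{1j}\leq L_2\cdot\Gamma_{1j}\leq L_2\cdot\Gamma_{2j}<1.
\]
Since $M_2$ is Cartier, $g_2$ contracts every $\Gamma_{1j}$. Thus $N_1(X/Y_1)=N_1(X/Y_2)$. It follows that $g_1$ and $g_2$ contract the same curves, which is a contradiction.
\end{proof}

\subsection{Minimal threefolds of positive Kodaira dimension}

Let $X$ be a minimal threefold. A sequence
\[
X=Y_0\to Y_1\to\dots\to Y_k
\]
of non-small elementary contractions is \emph{admissible} if $K_X+\De\sim_{\Rr}0/Y_k$ for some klt pair $(X,\De)$. Its length $k$ is at most $\rho(X)$, and its initial segments are admissible.

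\begin{lemma}\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item Every flip-free log canonical model of a klt pair on $X$ is the composition of an admissible sequence.
\item Every variety in an admissible sequence is $\Qq$-factorial and klt.
\item A normal projective variety $Y$ has at most $\dim Y$ elementary contractions which are not birational.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be as in \eqref{eq:ample-model}. Since $K_X$ is semiample, it is $\Qq$-linearly equivalent to an effective divisor having no component in common with $G$. Hence $G\leq\De$, and the klt pair $(X,\De-G)$ proves (1).

For (2), suppose that $Y_j$ is a $\Qq$-factorial threefold and that $Y_j\to Y_{j+1}$ is birational, with exceptional divisor $E$. The push-forwards $(Y_j,\De_j)$ and $(Y_{j+1},\De_{j+1})$ are crepant to $(X,\De)$, so they are klt. The contraction is $(K_{Y_j}+\De_j+\ep E)$-negative, so $Y_{j+1}$ is $\Qq$-factorial \cite[Proposition~3.36]{KM98}. A surface in the sequence carries a klt boundary by \cite{Amb05} and \cite[Theorem~3.1]{FG12}, so it is $\Qq$-factorial and klt.

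For (3), if $f\colon Y\to Y'$ is such a contraction, then the form $x^{\dim Y}$ vanishes on the hyperplane $f^*N^1(Y')$. This hyperplane determines $f$, and the form has at most $\dim Y$ linear factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal} when $\kappa(X)>0$]
If $\kappa(X)=3$, every admissible sequence is birational, and the result follows from Theorem~\ref{thm:general-type}. Suppose that $\kappa(X)\in\{1,2\}$. Let $h\colon X\to T$ be the Iitaka fibration, so that $K_X\sim_{\Qq}h^*H$ with $H$ ample.

We show by induction on $k$ that the compositions of admissible sequences of length $k$ form finitely many $\Aut(X)$-orbits. Fix one such composition $g\colon X\to Y$, and consider the contractions $f\colon Y\to Y'$ which extend it admissibly. We claim that each $f$ contracts the image of a curve $\Gamma\subset X$ such that $g(\Gamma)$ is a curve and $K_X\cdot\Gamma$ is bounded independently of $f$. Together with a fixed set of curves spanning $N_1(X/Y)$, such a curve spans $N_1(X/Y')$. So the claim and Proposition~\ref{prop:bounded} complete the induction.

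In proving the claim we may ignore finitely many $f$. By Lemma~\ref{lem:admissible}(3), we may assume that $f$ is birational.

Suppose that $\dim Y=3$. By Lemma~\ref{lem:points}, we may assume that the exceptional divisor of $f$ maps onto a curve. Let $\Gamma$ be the strict transform of a general contracted curve $\ell$. Since $K_X$ is nef, $g^*K_Y-K_X$ is effective and $g$-exceptional by the negativity lemma. It does not contain $\Gamma$. Theorem~\ref{thm:negativity} gives
\[
K_X\cdot\Gamma\leq K_Y\cdot\ell\leq b(Y).
\]

Suppose that $\dim Y=2$. Then $f$ contracts a single curve $C$, which is rational since $Y'$ is klt. Fix an equidimensional model $X\xleftarrow{\mu}X'\xrightarrow{\pi}S$ of $g$ with $S\to Y$ birational. Let $F$ be a general fiber of $\pi$, and fix a very ample divisor $A$ on $X$. Let $\widetilde C\subset S$ be the strict transform of $C$. We may assume that $E'=\pi^*\widetilde C$ is prime and that $E=\mu_*E'$ is nonzero. The divisor $\mu^*E-E'$ is effective and does not contain $E'$. Hence, by Theorem~\ref{thm:hao},
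\[
E^2\cdot A=\mu^*E\cdot E'\cdot\mu^*A\geq(E')^2\cdot\mu^*A=\widetilde C^2\,(\mu^*A\cdot F)\geq-b(S)\,(\mu^*A\cdot F).
\]
Let $\Gamma$ be the intersection of $E$ with a general member of $|A|$. It maps onto $C$. Choose a klt pair with $K_X+\De\sim_{\Rr}0/Y'$, and let $\delta\in[0,1)$ be the coefficient of $E$ in $\De$. Then
\[
K_X\cdot\Gamma=-\De\cdot E\cdot A\leq-\delta\,E^2\cdot A\leq b(S)\,(\mu^*A\cdot F).
\]
This proves the claim.
\end{proof}

\subsection{Calabi-Yau threefolds}

When $\kappa(X)=0$, there is no Iitaka fibration to work with. We use the fibration supplied by Section~\ref{sec:structure} instead.

\begin{proposition}\label{prop:CY}
Let $X$ be a minimal threefold with $K_X\sim_{\Qq}0$, and let $g\colon X\to Y$ be a birational contraction with $Y$ $\Qq$-factorial. Then the targets of the divisorial contractions of $Y$ form finitely many isomorphism classes.
\end{proposition}

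\begin{proof}
Suppose not. By Lemma~\ref{lem:uniform}, there is a uniform family $f_i\colon Y\to Y_i$ with pairwise non-isomorphic targets. The varieties $Y$ and $Y_i$ are crepant to $X$, so they are klt.

\medskip
\noindent\textit{Step 1: a genus one fibration.}

The divisor $D$ of Lemma~\ref{lem:nef} is nef and effective. By log abundance, it defines a contraction $\pi\colon Y\to S$ onto a surface. The general fiber $F$ has genus one and its class lies in $\Rr\tau$. Since $D\pm\ep E_i$ are nef, we have $E_i\equiv0/S$. So every fiber which meets $E_i$ is contained in $E_i$. As $D\cdot\ell_i>0$, the image $C_i=\pi(E_i)$ is a curve. The surface $S$ is klt \cite{Amb05}, and hence $\Qq$-factorial. Thus
\[
E_i=c_i\,\pi^*C_i,\qquad0<c_i\leq1.
\]
The curves $C_i$ are distinct, and $C_i^2<0$ by \eqref{eq:product}.

Let $j\colon S\dto\Pp^1$ be the $j$-invariant of $X\to S$. The canonical bundle formula \cite{Fuj86,Amb05} gives
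\begin{equation}\label{eq:cbf}
K_S+B+\tfrac1{12}J\sim_{\Qq}0.
\end{equation}
Here $B\geq0$ is the discriminant, and $J$ is a general member of the pencil defined by $j$. If $j$ is constant, then $J=0$ and $(S,B)$ is klt.

\medskip
\noindent\textit{Step 2: the case where $j$ is not constant.}

For $C_i\not\subset\Supp B$, formula \eqref{eq:cbf} and adjunction give
\[
\tfrac1{12}J\cdot C_i\leq-K_S\cdot C_i\leq2+C_i^2<2.
\]
If $J$ were big, the curves $C_i$ would have bounded degree, and so finitely many numerical classes. This is impossible for infinitely many negative curves. Hence $J^2=0$, and $j$ is a morphism. Let $h\colon X\to T$ be the Stein factorization of $X\to S\to\Pp^1$.

Let $A$ be ample on $Y$. Since $\sigma_i$ is proportional to $F$, formula \eqref{eq:polar} gives
\[
(\pi^*J\cdot\ell_i)\,\sigma_i(A)=E_i\cdot\pi^*J\cdot A=c_i\,(J\cdot C_i)(A\cdot F).
\]
By Lemma~\ref{lem:sigma}, the numbers $\pi^*J\cdot\ell_i$ are bounded. Thus the strict transforms of the $\ell_i$ on $X$ have bounded degree over $T$. By Proposition~\ref{prop:bounded}, the contractions $f_i\circ g$ form finitely many $\Aut(X)$-orbits. This is a contradiction.

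\medskip
\noindent\textit{Step 3: the case where $j$ is constant.}

We claim that a subgroup of finite index in $\Aut(S,B)$ consists of elements which lift to birational automorphisms of $X$. Let $U$ be the complement of $\Supp B$ in the smooth locus of $S$. Over the generic point of a curve in $U$, the fiber of $X\to S$ is non-multiple and of type $I_m$, by Kodaira's formula for $B$. Since $j$ is constant, $m=0$ and the fiber is smooth.

Choose an ample line bundle $\mathcal L$ on $X$, of degree $d$ on the fibers. Let $F_0$ be a complex elliptic curve with invariant $j$, and let $\mathcal L_0$ be a line bundle of degree $d$ on $F_0$. The automorphisms of the variety $F_0$ which preserve the isomorphism class of $\mathcal L_0$ form a finite group $G$.

Over the locus where $X\to S$ is smooth, the isomorphisms from $(F_0,[\mathcal L_0])$ to the polarized fibers form an \'etale $G$-torsor $\mathcal I$. The fibration is recovered there as $(\mathcal I\times F_0)/G$. By purity of the branch locus, $\mathcal I$ extends over $U$. The fundamental group of $U$ is finitely generated, so $U$ carries only finitely many $G$-torsors. The group $\Aut(S,B)$ permutes them. The stabilizer of $\mathcal I$ has finite index, and its elements lift to $\Bir(X)$. This proves the claim.

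Each $C_i$ spans a $(K_S+B+\ep C_i)$-negative extremal ray. Let $S\to S_i$ be its contraction. The morphism $Y\to S_i$ contracts $\ell_i$, so it factors through $Y_i$.

By the claim and Theorem~\ref{thm:cone}(3), we may pass to an infinite subfamily such that each $C_i$ is carried to a fixed curve $C_0$ by some $\alpha_i\in\Aut(S,B)$ which lifts to $\Bir(X)$. Then $\alpha_i$ induces an isomorphism $S_i\simeq S_0$. The lift exhibits the composition
\[
X\to Y_i\to S_i\simeq S_0
\]
as a minimal model over $S_0$ of the fixed fibration $X\to S\to S_0$. Thus each $Y_i$ is the target of a contraction over $S_0$ of such a minimal model. By Theorem~\ref{thm:cone}(2), there are only finitely many isomorphism classes of such targets. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal} when $\kappa(X)=0$]
By abundance, $K_X\sim_{\Qq}0$. By induction on the length, it suffices to show that the last variety $Y$ of an admissible sequence has finitely many targets of non-small elementary contractions, up to isomorphism. Contractions which are not birational are covered by Lemma~\ref{lem:admissible}(3). If $\dim Y=3$, the birational ones are covered by Proposition~\ref{prop:CY}. If $\dim Y=2$, then $Y$ carries a klt boundary $B$ with $K_Y+B\equiv0$ by \cite{Amb05}, and Theorem~\ref{thm:cone}(3) applies.
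\end{proof}

\begin{remark}\label{rmk:sharp}
Minimality cannot be dropped from Theorem~\ref{thm:minimal}. The surfaces $S$ of \cite[Theorem~1.3]{LL26} have irregularity zero, and admit infinitely many non-isomorphic log canonical models $S_i$, each obtained by contracting one curve. Let $B$ be a curve of genus at least two. Then $S\times B\to S_i\times B$ is a divisorial contraction and the log canonical model of a klt pair. The surface $S_i$ is the fiber of the Albanese morphism of $S_i\times B$. Hence $\CC_{\mathrm{ff}}(S\times B)$ is infinite.
\end{remark}

\section{Divisorial contractions in higher dimensions}\label{sec:higher}

When the center has codimension at least three, the intersection form alone makes the contraction rigid.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $f\colon X\to Y$ be a divisorial contraction with $\dim f(E)\leq n-3$, and let $\ell$ be a contracted curve. Every $x\in N^1(X)$ can be written as $f^*M+sE$, where $s=\ell(x)/\ell(E)$. Since
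\[
E\cdot(f^*M)^{n-1}=E^2\cdot(f^*M)^{n-2}=0,
\]
the polynomial $E\cdot x^{n-1}$ is divisible by $\ell(x)^2$.

Suppose that there are infinitely many such contractions. They give distinct points $([E],[\ell])$ of $\Pp(N^1(X)_{\Cc})\times\Pp(N_1(X)_{\Cc})$. Let $Z$ be a positive-dimensional irreducible component of the Zariski closure of these points. The points which come from contractions are dense in $Z$, and the divisibility above holds on all of $Z$.

Take such a point $([E],[\ell])$ in the smooth locus of $Z$, and a holomorphic arc $(E_t,\ell_t)$ through it. Normalize the arc so that $\ell(E_t)$ is constant. Then
\[
E_t\cdot x^{n-1}=\ell_t(x)^2\,Q_t(x)
\]
for a holomorphic family of polynomials $Q_t$. Let $v$ be the derivative of $E_t$ at $t=0$. We have $\ell(v)=0$, and differentiation gives $v\cdot x^{n-1}=0$ for all $x\in\ell^\perp=f^*N^1(Y)$.

The real and imaginary parts of $v$ are therefore pull-backs of classes $u\in N^1(Y)$ with $u\cdot M^{n-1}=0$ for all $M\in N^1(Y)$. For an ample $H$ on $Y$, this gives $u\cdot H^{n-1}=u^2\cdot H^{n-2}=0$. So $u=0$ by the Hodge index theorem, and $v=0$.

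Thus the projection $Z\to\Pp(N^1(X)_{\Cc})$ has zero differential on a Zariski dense set, and it is constant. Then infinitely many pairwise non-proportional linear forms $\ell$ divide one nonzero polynomial $E\cdot x^{n-1}$. This is a contradiction.
\end{proof}

\end{document}
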